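# A direct proof of holonomicity and the vanishing criterion for hypergeometric systems with torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reichelt, Sevenheck and Walther [RSW] proved that the Euler–Koszul complex of a twisted toric module has holonomic homology, and that it is exact precisely when the parameter is not a quasi-degree. We prove this with a dimension count, a conjugation and Nakayama's lemma. The proof uses no prior result on hypergeometric systems, toric varieties or binomial ideals. We then recover the duality, rank and regularity theorems of [RSW].

## 1. The theorem

Let $A=(a_{ij})$ be an integer $d\times n$ matrix with columns $a_1,\dots,a_n$. Let $D$ be the complex Weyl algebra in $x_1,\dots,x_n$, and grade $R=\mathbb C[\partial_1,\dots,\partial_n]$ by $\deg\partial_j=a_j$. Put
$$E_i=\sum_j a_{ij}x_j\partial_j,\qquad k=\mathbb C(x_1,\dots,x_n).$$
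A finitely generated $D$-module $H$ is *holonomic* if its characteristic variety has dimension at most $n$. Its *rank* is $\dim_k(k\otimes_{\mathbb C[x]}H)$.

For a $\mathbb Z^d$-graded $R$-module $M$, define commuting $D$-linear endomorphisms of $D\otimes_RM$ by
$$s_i(P\otimes m)=P(E_i+u_i)\otimes m\qquad(m\in M_u).$$
They are well defined because $\partial_jE_i=(E_i+a_{ij})\partial_j$.

For $\beta\in\mathbb C^d$, the *Euler–Koszul complex* $\mathcal K(M;\beta)$ is the Koszul complex of $s_1-\beta_1,\dots,s_d-\beta_d$. We write $H_q(M;\beta)$ for its homology. This agrees with [RSW], since $PE_i=(E_i+\deg_iP)P$ for homogeneous $P$, where $\deg x_j=-a_j$.

Let $\operatorname{qdeg}M$ be the Zariski closure in $\mathbb C^d$ of $\{u:M_u\ne0\}$. Following [DMM], call $M$ *toral* if it is finitely generated and $\sup_u\dim M_u<\infty$.

**Theorem 1.** *Let $M$ be toral and let $\beta\in\mathbb C^d$.*

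1. *Every $H_q(M;\beta)$ is holonomic.*
2. *The following are equivalent:*
   - *(a) $\beta\notin\operatorname{qdeg}M$;*
   - *(b) $\mathcal K(M;\beta)$ is exact;*
   - *(c) $H_0(M;\beta)$ has rank zero.*
3. *The rank of $H_0(M;\beta)$ is upper semicontinuous in $\beta$.*

### Relation to the statements of [RSW]

The main theorem of [RSW], Theorem 3.1, is part 1 and the equivalence (a)⇔(b) for *twisted toric* modules. These are finite iterated extensions of shifts of rings $R/I^\tau_{A,\rho}$. The ideal $I^\tau_{A,\rho}$ contains a binomial $\partial^v-\rho(v-w)\partial^w$, with $\rho(v-w)\neq0$, whenever $Av=Aw$. So each graded piece of such a ring has dimension at most one, and twisted toric modules are toral.

Groups with torsion are also covered directly. Let $F$ be a finite abelian group, and let $\mathcal A$ consist of elements $(c_j,a_j)\in F\oplus\mathbb Z^d$. The $\mathbb Z^d$-graded pieces of $\mathbb C[\mathbb N\mathcal A]$ have dimension at most $|F|$. Shifts, quotients and extensions of toral modules are toral. Hence Theorem 1 applies to all $\mathcal A$-toric modules of [RSW], including $\mathbb C[T]$ for every finitely generated graded $\mathbb N\mathcal A$-module $T$. This gives their Theorem 4.4.

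### Previous proofs

Holonomicity and non-vanishing of classical GKZ systems are due to Gelfand and his collaborators [GKZ] and to Adolphson [A]. Matusevich, Miller and Walther [MMW] deduced the theorem for toric modules. Dickenstein, Matusevich and Miller [DMM] extended this theory to toral modules.

Both [DMM] and [RSW] proceed by reduction. They filter the module using the theory of binomial primes, rescale the factors to toric rings of faces, and invoke the toric theory. That theory in turn needs the classical theorems, a separate argument for higher homology, and an induction for the vanishing criterion.

The simplest treatment I know of the classical holonomicity input is by Berkesch, Griffeth and Miller [BGM]. It uses the symbols of the Euler operators as a system of parameters, and it also gives finiteness over the parameter space. Substituting it into the proofs above still leaves the reduction and the vanishing criterion to be done.

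### What is new

The contribution is the proof, which removes both the reduction and the classical theorems at its base.

- The dimension estimate is read off from the bound on $\dim M_u$. This bound survives passage to an associated graded module, so all $M$ and all $H_q$ are treated at once.
- The annihilator of $D\otimes_RM$ in $\mathbb C[x,s]$ is computed exactly. Together with Nakayama's lemma, this gives both directions of the vanishing criterion, with no induction, construction of solutions or volume formula.

Counting dimensions stratum by stratum is a classical idea [GKZ, A, Ho, SW]. Finiteness over the parameter ring appears in [MMW, BGM]. Conjugation by an exponential is Dwork's device (see [DL]). I have not seen it used to prove the vanishing criterion. These attributions are from memory, as I could not search the literature.

## 2. Proof of Theorem 1

We use four textbook facts.

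- **Growth.** If a finite-dimensional subspace $W$ generates a $\mathbb C[y]$-module $G$, then $\dim(\mathbb C[y]_{\le p}W)$ is eventually a polynomial in $p$ of degree $\dim\operatorname{Supp}G$.
- **Koszul homology** is killed by the operators defining the complex.
- **Filtered complexes.** With the induced filtration, $\operatorname{gr}H_q(C)$ is a subquotient of $H_q(\operatorname{gr}C)$.
- **Nakayama.** If $V$ is finitely generated over a commutative ring and $V=IV$, then an element of $1+I$ kills $V$.

Identify $D\otimes_RM$ with $M[x]=\mathbb C[x]\otimes_{\mathbb C}M$. Let $y_j$ denote the action of $\partial_j$ on $M$, and let $\theta_i$ act on $M_u$ by $u_i$. Extend both $\mathbb C[x]$-linearly. Then $\partial_j\in D$ acts on $M[x]$ as $\partial/\partial x_j+y_j$, and
$$s_i=\theta_i+f_i,\qquad f_i=\sum_j a_{ij}x_jy_j. \tag{1}$$

### Step 1. A dimension count

*If $G$ is a toral $\mathbb C[y]$-module, then*
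$$Z=\{(x,y)\in\mathbb C^n\times\operatorname{Supp}G:\ f_1=\dots=f_d=0\}$$
*has dimension at most $n$.*

Fix $J\subseteq\{1,\dots,n\}$, and let $r$ be the rank of the lattice spanned by the $a_j$ with $j\in J$. Choose finitely many homogeneous generators of $G/(y_j:j\notin J)G$. Multiply them by all monomials of total degree at most $p$ in the $y_j$ with $j\in J$.

The products have only $O(p^r)$ distinct $\mathbb Z^d$-degrees. Since $G$ is toral, they span a space of dimension $O(p^r)$. So the support of this quotient, which is $\operatorname{Supp}G\cap\mathbb C^J$, has dimension at most $r$.

If the nonzero coordinates of $y$ are exactly those in $J$, the equations $f_i=0$ form a linear system of rank $r$ in $x$. The part of $Z$ over such $y$ therefore has dimension at most $r+(n-r)=n$. There are finitely many $J$, so $\dim Z\le n$.

### Step 2. Holonomicity

Choose a finite-dimensional graded subspace $W$ generating $M$, and filter $M$ by the graded subspaces $M^{\le p}=\mathbb C[y]_{\le p}W$. The module $G=\operatorname{gr}M$ is finitely generated and has $\dim G_u=\dim M_u$ for all $u\in\mathbb Z^d$. So $G$ is toral, and Step 1 applies to it.

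The subspaces $M^{\le p}[x]$ form a good filtration of $M[x]$ for the order filtration on $D$. Its associated graded module is $G[x]$, over $\operatorname{gr}D=\mathbb C[x,y]$. By (1), the operator $s_i-\beta_i$ raises the filtration by one and induces $f_i$.

Shift the filtration on the $q$-th term of $\mathcal K(M;\beta)$ by $q$. The associated graded complex is then the Koszul complex of $f_1,\dots,f_d$ on $G[x]$. Its homology is finitely generated and supported on $Z$, so the same holds for the subquotient $\operatorname{gr}H_q(M;\beta)$. This proves part 1.

### Step 3. Finiteness over the Euler operators

*The module $V=k\otimes_{\mathbb C}M$ is finitely generated over the polynomial ring $k[s]=k[s_1,\dots,s_d]$.*

Since $\dim Z\le n$, the projection of $Z$ to $x$-space has finite or empty generic fibre. Hence
$$\operatorname{gr}V/(f_1,\dots,f_d)\operatorname{gr}V=k\otimes_{\mathbb C[x]}\bigl(G[x]/(f_1,\dots,f_d)G[x]\bigr)$$
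is finite-dimensional over $k$. Choose a basis that is homogeneous in the filtration degree, and lift it to $V$. Since $s_i$ induces $f_i$, induction on the filtration degree shows that the lifts generate $V$ over $k[s]$. Likewise, their symbols generate $\operatorname{gr}V$ under the $f_i$.

### Step 4. The annihilator

*A polynomial $b(x,s)\in\mathbb C[x,s]$ kills $M[x]$ if and only if $b(x,u)=0$ whenever $M_u\ne0$.*

Put $f=\sum_jx_jy_j$. The series $e^f$ is an invertible operator on the module $M[[x]]$ of formal power series with coefficients in $M$. We have $[\theta_i,f]=f_i$, and $f_i$ commutes with $f$. So (1) becomes $s_i=e^{-f}\theta_ie^f$, and therefore
$$b(x,s)=e^{-f}\,b(x,\theta)\,e^f .$$
By $x$-adic continuity, $b(x,s)$ kills $M[x]$ if and only if it kills $M[[x]]$. By the displayed identity, this happens if and only if $b(x,\theta)=0$. Finally, $b(x,\theta)$ multiplies $M_u$ by $b(x,u)$.

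### Step 5. Conclusion

**(a)⇒(b).** Choose $b\in\mathbb C[s]$ that vanishes on $\operatorname{qdeg}M$ and has $b(\beta)=1$. By Step 4, $b(s)$ is zero on $\mathcal K(M;\beta)$. On homology each $s_i$ acts as $\beta_i$, so $b(s)$ acts as the identity. Thus the homology is zero.

**(b)⇒(c).** This is immediate.

**(c)⇒(a).** We have
$$k\otimes_{\mathbb C[x]}H_0(M;\beta)=V/(s-\beta)V. \tag{2}$$
If this is zero, Step 3 and Nakayama give $b\in k[s]$ with $bV=0$ and $b(\beta)\ne0$. Clear denominators, so that $b\in\mathbb C[x,s]$. By Step 4, $b(x,u)=0$ for every degree $u$ of $M$, and hence for every $u\in\operatorname{qdeg}M$. Since $b(x,\beta)\ne0$, we get $\beta\notin\operatorname{qdeg}M$.

For part 3, take a finite presentation matrix of $V$ over $k[s]$. The space (2) is the cokernel of this matrix at $s=\beta$, so its dimension is upper semicontinuous. ∎

## 3. Duality, rank and regularity

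The main theorem is now proved. This section derives the other results announced in [RSW]. The duality argument is that of [MMW, §6], written out in full, and the regularity argument is Hotta's. I claim no novelty for these two arguments.

### 3.1 Duality

For holonomic $H$, let $\mathbb DH$ be $\operatorname{Ext}^n_D(H,D)$, made into a left module by the anti-automorphism $x\mapsto x$, $\partial\mapsto-\partial$. We use the following standard facts [HTT, §§2.6, 3.1]:

- $\operatorname{Ext}^j_D(H,D)=0$ for $j\ne n$, and $\mathbb D\mathbb DH\cong H$.
- On a dense open set, $H$ is a vector bundle with flat connection, and $\mathbb DH$ is the dual connection.

Write $H^-$ for the pullback of $H$ by $x\mapsto-x$. Put $\varepsilon=\sum_ja_j$, and let $R(-u)$ be the free module with one generator in degree $u$.

**Proposition 2.** *Let $M$ be toral, with $\operatorname{Ext}^j_R(M,R)=0$ for $j\ne n-d$. Put $M^\dagger=\operatorname{Ext}^{n-d}_R(M,R(-\varepsilon))$. Then $H_q(M;\beta)=0$ for $q>0$, and there is a natural isomorphism*
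$$\mathbb DH_0(M;\beta)\cong H_0(M^\dagger;-\beta)^-.$$

*Proof.* Take a finite graded free resolution $L\to M$, which exists for any grading [MS, Ch. 8]. The functor $\mathcal K(-;\beta)$ is exact. So $C=\operatorname{Tot}\mathcal K(L;\beta)$ is a bounded complex of finite free $D$-modules with homology $H_q(M;\beta)$. On the copy of $D$ coming from a summand $R(-u)$, the operator $s_i-\beta_i$ is right multiplication by $E_i+u_i-\beta_i$.

Make $C^*=\operatorname{Hom}_D(C,D)$ a complex of left modules using the anti-automorphism $t\colon x\mapsto-x,\ \partial\mapsto\partial$. Its matrices are the transposes of those of $C$, with $t$ applied to the entries. Now $t$ fixes $R$, and
$$t(E_i+u_i-\beta_i)=-\bigl(E_i+(\varepsilon_i-u_i)+\beta_i\bigr).$$
Up to sign, this is the operator for the parameter $-\beta$ and the module $\operatorname{Hom}_R(R(-u),R(-\varepsilon))$.

Self-duality of the Koszul complex therefore identifies $C^*$, up to a shift by $d$, with
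$$\operatorname{Tot}\mathcal K\bigl(\operatorname{Hom}_R(L,R(-\varepsilon));-\beta\bigr).$$
The only cohomology of $\operatorname{Hom}_R(L,R(-\varepsilon))$ is $M^\dagger$, in degree $n-d$. Hence
$$H^{n+q}(C^*)\cong H_{-q}(M^\dagger;-\beta).$$

By Theorem 1, the spectral sequence $\operatorname{Ext}^j_D(H_q(C),D)\Rightarrow H^{j+q}(C^*)$ is concentrated in $j=n$. Since $t$ differs from the standard anti-automorphism by the sign change, this gives
$$H^{n+q}(C^*)\cong(\mathbb DH_q(M;\beta))^-.$$
Comparing the two formulas gives the vanishing for $q>0$ and the duality for $q=0$. Naturality holds because graded maps lift to resolutions uniquely up to homotopy. ∎

### 3.2 The Borisov–Horja systems

Let $\mathcal A\subseteq F\oplus\mathbb Z^d$ be as in §1. As in [RSW], assume that $\mathbb ZA=\mathbb Z^d$ and that the cone $\sigma=\sum_j\mathbb R_{\ge0}a_j$ is pointed. Put
$$K=F\times(\sigma\cap\mathbb Z^d),\qquad K^\circ=F\times(\operatorname{int}\sigma\cap\mathbb Z^d),\qquad \Delta=\operatorname{conv}(0,a_1,\dots,a_n).$$
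Grade $\mathbb C[K]$ and $\mathbb C[K^\circ]$ by projection to $\mathbb Z^d$, and let $\partial_j$ act by adding $(c_j,a_j)$.

**Theorem 3.** *For every $\beta$, the modules*
$$H=H_0(\mathbb C[K];\beta)\qquad\text{and}\qquad H'=H_0(\mathbb C[K^\circ];-\beta)^-$$
*are holonomic duals of each other. There is thus a natural, horizontal, non-degenerate pairing*
$$(k\otimes_{\mathbb C[x]}H)\times(k\otimes_{\mathbb C[x]}H')\to k,$$
*and a non-degenerate $\mathbb C$-valued pairing of their solution spaces near a generic point. Both modules have rank $|F|\,d!\operatorname{vol}(\Delta)$, where $\operatorname{vol}$ is Euclidean volume.*

A pairing on solutions was conjectured by Borisov and Horja, and constructed in a special case by Borisov and Han (see the introduction of [RSW]).

*Proof.* **Finite generation.** Let $M=\mathbb C[K]$, and let $W$ be the span of the finite set $F\times(\mathbb Z^d\cap\sum_j[0,1]a_j)$. Write $K_p=F\times(p\Delta\cap\mathbb Z^d)$. Splitting the coefficients of $\sum_j\lambda_ja_j$ into integer and fractional parts gives the first inclusion in
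$$\mathbb C[K_p]\subseteq M^{\le p}\subseteq\mathbb C[K_{p+n}], \tag{3}$$
and the second is immediate. So $W$ generates $M$. The graded pieces have dimension at most $|F|$, so $M$ and its submodule $\mathbb C[K^\circ]$ are toral.

**Duality.** Let $S=\mathbb C[\sigma\cap\mathbb Z^d]$, with monomials $z^u$, and let $S^\circ$ be the ideal spanned by the interior monomials. We use the theorems of Hochster and Danilov–Stanley: $S$ is Cohen–Macaulay of dimension $d$, with graded canonical module $S^\circ$ [BH, §6.3]. Thus, for any finite graded homomorphism $R\to S$, the module $\operatorname{Ext}^j_R(S,R(-\varepsilon))$ is $S^\circ$ for $j=n-d$ and is zero otherwise. Zero columns of $A$ cause no difficulty: such a variable acts by a scalar, and eliminating it lowers both $n$ and the Ext index by one.

Decomposing by the characters $\chi$ of $F$ gives
$$\mathbb C[K]=\bigoplus_\chi S_\chi,\qquad \mathbb C[K^\circ]=\bigoplus_\chi S^\circ_\chi,$$
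where the subscript means that $\partial_j$ acts as $\chi(c_j)z^{a_j}$. Applying the preceding statement to each summand shows that $M$ satisfies the hypothesis of Proposition 2, with $M^\dagger=\mathbb C[K^\circ]$. Hence $\mathbb DH\cong H'$. Evaluation between dual connections gives both pairings.

**Rank.** By Proposition 2,
$$\operatorname{Tor}_1^{k[s]}\bigl(V,k[s]/(s-\beta)\bigr)=k\otimes_{\mathbb C[x]}H_1(M;\beta)=0.$$
So the finite $k[s]$-module $V$ is locally free at $\beta$. By (2), the rank of $H$ equals the rank $r$ of $V$ over $k[s]$. By Step 3, the spaces $k\otimes M^{\le p}$ form a good filtration of this $k[s]$-module, so
$$\dim M^{\le p}=r\,p^d/d!+O(p^{d-1}).$$
Counting lattice points in (3) gives $r=|F|\,d!\operatorname{vol}(\Delta)$. The dual module $H'$ has the same rank. ∎

**The shift by $\varepsilon$.** In [RSW] the dual parameter is written $-\beta-\varepsilon$. The coefficient module in their duality formula is $\operatorname{Ext}^{n-d}_R(\mathbb C[K],R)=\mathbb C[K^\circ](\varepsilon)$. By the definition of $s_i$,
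$$H_0(\mathbb C[K^\circ](\varepsilon);-\beta-\varepsilon)=H_0(\mathbb C[K^\circ];-\beta).$$
So Theorem 3 is their final theorem, with their $M_{K^\circ}$ carrying this Ext grading.

That reading is necessary. Take $F=0$, $A=(1\ \ 2)$ and $\beta=-1$. For the unshifted module $\mathbb C[K^\circ]$, the parameters $-\beta$ and $-\beta-\varepsilon$ give the equation $\partial_2\phi=\partial_1^2\phi$ with weighted homogeneity $0$ and $-3$, respectively. The first system has the solution $1$. The second has no nonzero rational solution: pole orders force such a solution to be polynomial in $x_1$, its leading coefficient must then be constant, and so its weighted degree is nonnegative. The two connections therefore differ even generically.

### 3.3 Regularity

This last corollary uses two general theorems.

- **Hotta [Ho, Ch. II].** Let a torus act on a smooth variety. Suppose a coherent $D$-module has a compatible torus action whose derivative differs from the action of the fundamental vector fields by a character of the Lie algebra. If its support is a finite union of orbits, then it is regular holonomic.
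- **Brylinski [Br, §7].** The Fourier transform preserves regular holonomicity for modules on which the total Euler operator acts locally finitely.

**Corollary 4.** *If a linear form takes the value $1$ on every $a_j$, then $H_q(M;\beta)$ is regular holonomic for every toral $M$ and all $q$ and $\beta$.*

*Proof.* Let $(\mathbb C^*)^d$ act on $\operatorname{Spec}R$ through $A$. By the proof of Step 1, the part of $\operatorname{Supp}M$ with nonzero coordinates exactly $J$ has dimension at most $r=\operatorname{rank}(a_j)_{j\in J}$. Every orbit in that part has dimension $r$. So $\operatorname{Supp}M$ is a finite union of orbits.

The module $H_q(M;\beta)$ is $\mathbb Z^d$-graded. Since $s_i-\beta_i$ kills it, $E_i$ acts in degree $v$ as $\beta_i-v_i$. Its Fourier transform is supported in $\operatorname{Supp}M$, so it satisfies Hotta's hypotheses and is regular holonomic. By assumption, $\sum_jx_j\partial_j$ is a linear combination of the $E_i$, so it acts locally finitely. Brylinski's theorem now gives the claim. ∎
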